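\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}

\begin{document}
\baselineskip=15.5pt

\title[An elementary proof of \'etale triviality]{An elementary proof of the
\'etale triviality of finite vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A holomorphic vector bundle $E$ is finite if $P_1(E)\cong P_2(E)$ for two different
polynomials $P_1,P_2$ with nonnegative integer coefficients. Extending a theorem of Nori,
Biswas showed that the finite bundles on any compact complex manifold are those that become
trivial on a finite \'etale covering, or equivalently, those that carry a flat holomorphic
connection with finite monodromy. We give a short proof that uses only textbook facts. The
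covering is explicit: it consists of the frames of $E$ in which a given isomorphism
$P_1(E)\to P_2(E)$ has one fixed matrix.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $P(T)=\sum_i a_iT^i$ with nonnegative integer coefficients can be evaluated on
a vector bundle $E$ by setting
$$
P(E)\,=\,\bigoplus_i\,(E^{\otimes i})^{\oplus a_i}\, ,
$$
with $E^{\otimes 0}$ the trivial line bundle. One says that $E$ is \emph{finite} if
$P_1(E)\cong P_2(E)$ for two such polynomials $P_1\neq P_2$. Weil observed that bundles
trivialized by a finite \'etale covering are finite \cite{We}, and Nori established the
converse on complex projective varieties \cite{No1}, \cite{No2}.

Nori's result was carried over to compact K\"ahler manifolds in \cite{BHS}, and to compact
manifolds with a Gauduchon astheno-K\"ahler metric in \cite{BP}. Biswas then removed all
conditions on the metric \cite[Theorem 1.1]{Bi}. We give a new proof of his theorem (see
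Theorem \ref{thm-main} and Corollary \ref{cor-main}):

\begin{theorem}\label{thm-intro}
For a holomorphic vector bundle $E$ on a compact connected complex manifold $M$, the
following are equivalent:
\begin{enumerate}
\item $E$ is finite;
\item $E$ becomes holomorphically trivial on some finite \'etale covering of $M$;
\item $E$ carries a flat holomorphic connection whose monodromy group is finite.
\end{enumerate}
\end{theorem}

The proof in \cite{Bi} depends on Gauduchon metrics, the existence of Hermitian--Einstein
metrics on stable bundles, and Tannaka duality. Biswas and O'Sullivan found a shorter proof
\cite{BO}, which also covers equivariant bundles and nonreduced spaces; we do not treat
those. It rests on Deligne's characterization of Tannakian categories
\cite[Th\'eor\`eme 7.1]{De}, on Tannaka duality, and on the splitting theorem for tensor
categories of Andr\'e--Kahn and O'Sullivan \cite{AK}, \cite{OS}.

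We need none of these results, nor the Krull--Schmidt theorem for bundles. We work with the
isomorphism $P_1(E)\to P_2(E)$ itself. In a frame of $E$ it is an invertible matrix, and
changes of frame act on such matrices. A norm estimate shows that \emph{every} stabilizer of
this action is finite. So the orbits are closed, and invariant holomorphic functions separate
them. Since $M$ is compact, only one orbit can occur, and this reduces the structure group of
$E$ to a finite group.

Evaluating invariant functions on a section of an associated bundle is a classical device,
used for instance by Bogomolov \cite{Bog} and by Ramanan and Ramanathan \cite{RR}. Our
contribution is to apply it to the variety of isomorphisms in Section \ref{sec-iso}. The
contents of Section \ref{sec-prelim}, and the implications
$(3)\Rightarrow(2)\Rightarrow(1)$, are standard and are included for completeness.

\section{Vector bundles and group actions}\label{sec-prelim}

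Throughout, $M$ is a compact connected complex manifold and $E$ is a holomorphic vector
bundle on $M$ of rank $r\geq 1$ (rank zero is trivial). We write $V=\C^r$ and
$G={\rm GL}(V)$.

\subsection{Finite vector bundles}\label{sec-finite}

The formula for $P(E)$ applies equally to vector spaces. It is functorial: a linear map $g$
induces $P(g)=\bigoplus_i(g^{\otimes i})^{\oplus a_i}$, where $g^{\otimes 0}={\rm Id}_\C$.

Finiteness is often defined instead by asking for holomorphic vector bundles
$F_1,\ldots,F_p$ and integers $m_{ij}\geq 0$ with
\begin{equation}\label{eq-powers}
E^{\otimes j}\,\cong\,\bigoplus_{i=1}^p F_i^{\oplus m_{ij}}\qquad\text{for all } j\geq 1\, .
\end{equation}
This condition implies that $E$ is finite in our sense. Indeed, the $p+1$ vectors
$(m_{ij})_i\in{\mathbb Z}^p$, $1\leq j\leq p+1$, satisfy a nontrivial linear relation with
integer coefficients $c_j$, and we may take $P_1=\sum_{c_j>0}c_jT^j$ and
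$P_2=\sum_{c_j<0}|c_j|T^j$. The reverse implication comes out of the proof of Theorem
\ref{thm-main}, so Theorem \ref{thm-intro} is proved for both definitions.

\subsection{Actions with finite stabilizers}

We use the closed orbit lemma \cite[Ch.~I, \S1.8]{Bor}: for an algebraic action on a variety,
each orbit is a smooth locally closed subvariety, and its complement in its Zariski closure is
a union of orbits of smaller dimension. Part (2) below is a basic fact of invariant theory
(compare \cite[Ch.~1, \S2]{MFK}), which we prove by the unitary trick of Hurwitz and Weyl.

\begin{lemma}\label{lem-orbits}
Suppose that $G$ acts algebraically on a smooth affine variety $Z$, and that all stabilizers
are finite.
\begin{enumerate}
\item Each orbit $G\cdot z$ is a Zariski closed submanifold of $Z$, and the map
$G\to G\cdot z$, $g\mapsto g\cdot z$, is a local biholomorphism.
\item Any two distinct orbits are separated by a $G$--invariant holomorphic function on $Z$.
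\end{enumerate}
\end{lemma}

\begin{proof}
The map $G\to G\cdot z$ is surjective, and it has constant rank by equivariance, so it is a
submersion. Its fibers are finite, so it is a local biholomorphism. Thus all orbits have
dimension $r^2$, and the closed orbit lemma shows that all are Zariski closed.

Given orbits $O\neq O'$, the Nullstellensatz now provides a regular function $f$ on $Z$ with
$f|_O=0$ and $f|_{O'}=1$. Average it with the Haar probability measure of the unitary group:
$$
h(z)\,=\,\int_{{\rm U}(r)}f(k\cdot z)\,dk\, .
$$
Then $h$ is holomorphic and ${\rm U}(r)$--invariant, with $h|_O=0$ and $h|_{O'}=1$. For fixed
$z$, the entire function $X\mapsto h(e^X\cdot z)-h(z)$ on ${\rm End}(V)$ vanishes on the real
form $\mathfrak u(r)$, hence everywhere. As $\exp:{\rm End}(V)\to G$ is onto, $h$ is
$G$--invariant.
\end{proof}

\section{The variety of isomorphisms}\label{sec-iso}

Let $P_1\neq P_2$ be polynomials with nonnegative integer coefficients such that
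$P_1(r)=P_2(r)$. The set
$$
Z\,=\,\{\text{linear isomorphisms } P_1(V)\longrightarrow P_2(V)\}
$$
is a smooth affine variety, being isomorphic to ${\rm GL}(P_1(r),\C)$. The group $G$ acts
algebraically on it by
\begin{equation}\label{eq-action}
g\cdot z\,=\,P_2(g)\circ z\circ P_1(g)^{-1}\, .
\end{equation}

\begin{lemma}\label{lem-stab}
The stabilizer in $G$ of every $z\in Z$ is finite.
\end{lemma}

\begin{proof}
The stabilizer is a complex algebraic group, so it suffices to show that every element $X$ of
its Lie algebra is zero. Let $t\in\C$ act on $V$ by $g_t=e^{tX}$. Then
$z:P_1(V)\to P_2(V)$ is an isomorphism of representations of the additive group $\C$.

Write $P_1=Q_1+R$ and $P_2=Q_2+R$, where all coefficients are nonnegative integers and no
power of $T$ occurs in both $Q_1$ and $Q_2$. We have $Q_1\neq Q_2$ and $Q_1(r)=Q_2(r)$, so
neither polynomial is zero. Their degrees differ, say $n=\deg Q_1>\deg Q_2$.

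A representation $t\mapsto e^{tA}$ of $\C$ is classified by the Jordan blocks of $A$, counted
with multiplicity. We may therefore cancel the summand $R(V)$ and obtain an isomorphism of
representations $w:Q_1(V)\to Q_2(V)$. That is,
$$
Q_1(g_t)\,=\,w^{-1}\circ Q_2(g_t)\circ w\qquad\text{for all } t\in\C\, .
$$
Take operator norms for the inner products induced by the standard Hermitian one on $V$. Then
$\|g^{\otimes i}\|=\|g\|^i$, and the norm of a direct sum of operators is the largest of their
norms. With $C=\|w\|\,\|w^{-1}\|$ we get
$$
\|g_t\|^n\,\leq\,\|Q_1(g_t)\|\,\leq\,C\,\|Q_2(g_t)\|\,\leq\,C\max\{1,\|g_t\|\}^{n-1}\, .
$$
Hence $\|e^{tX}\|\leq\max\{1,C\}$ for all $t\in\C$. By Liouville's theorem $e^{tX}$ is
constant, so $X=0$.
\end{proof}

\section{Flat connection and \'etale triviality}

A \emph{frame} of $E$ at $x\in M$ is a linear isomorphism $u:V\to E_x$. The frames form a
holomorphic principal $G$--bundle ${\rm Fr}(E)\to M$. As in \cite{Bi}, we call $E$
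\emph{\'etale trivial} if its pullback to some connected finite \'etale covering of $M$ is
holomorphically trivial.

\begin{proposition}\label{prop-flat}
If $E$ is finite, then it is \'etale trivial, and it carries a flat holomorphic connection
with finite monodromy.
\end{proposition}

\begin{proof}
Fix a holomorphic isomorphism $\phi:P_1(E)\to P_2(E)$ with $P_1\neq P_2$. Comparing ranks
gives $P_1(r)=P_2(r)$. Let $Z$ be the variety of Section \ref{sec-iso}; by Lemma
\ref{lem-stab}, it satisfies the hypothesis of Lemma \ref{lem-orbits}. Writing $\phi$ in a
frame $u$ at $x$ defines a holomorphic map
$$
\Phi\,:\,{\rm Fr}(E)\,\longrightarrow\,Z\, ,\qquad
\Phi(u)\,=\,P_2(u)^{-1}\circ\phi_x\circ P_1(u)\, .
$$
By \eqref{eq-action}, it satisfies
\begin{equation}\label{eq-equiv}
\Phi(ug)\,=\,g^{-1}\cdot\Phi(u)\qquad\text{for all } g\in G\, .
\end{equation}

If $h$ is a $G$--invariant holomorphic function on $Z$, then $h\circ\Phi$ descends to a
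holomorphic function on $M$, and so is constant. By Lemma \ref{lem-orbits}(2), the image of
$\Phi$ is therefore a single orbit $G\cdot z_0$. Let $\Gamma$ be the finite stabilizer of
$z_0$, and put
$$
Y\,=\,\Phi^{-1}(z_0)\,\subset\,{\rm Fr}(E)\, .
$$

Near any point of $M$, choose a holomorphic frame $u(x)$. By Lemma \ref{lem-orbits}(1), on a
smaller neighborhood we can write $\Phi(u(x))=g(x)\cdot z_0$ with $g(x)\in G$ holomorphic in
$x$. By \eqref{eq-equiv}, the holomorphic frame $v(x)=u(x)g(x)$ lies in $Y$, and the points of
$Y$ over $x$ are exactly the $v(x)\gamma$ with $\gamma\in\Gamma$. Thus $Y\to M$ is a finite
\'etale covering. Its points are frames of $E$, so the pullback of $E$ to $Y$, and hence to any
connected component of $Y$, has a tautological holomorphic trivialization.

Any two of the local frames $v$ differ by a locally constant function with values in $\Gamma$.
Declaring them parallel defines a flat holomorphic connection on $E$ with monodromy contained
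in $\Gamma$.
\end{proof}

\begin{theorem}\label{thm-main}
Finiteness of $E$, \'etale triviality of $E$, and condition \eqref{eq-powers} are equivalent.
\end{theorem}

\begin{proof}
By Section \ref{sec-finite} and Proposition \ref{prop-flat}, it remains to deduce
\eqref{eq-powers} from \'etale triviality. Let $\pi:M'\to M$ be a connected finite \'etale
covering with $\pi^*E$ trivial. Passing to the Galois closure, we may assume that $\pi$ is
Galois, with finite group $\Delta$. Each finite dimensional representation $W$ of $\Delta$
gives a holomorphic vector bundle $E_W=(M'\times W)/\Delta$ on $M$, and this construction
respects direct sums and tensor products.

Take $W=H^0(M',\pi^*E)$. Since $M'$ is compact and connected and $\pi^*E$ is trivial, the
$\Delta$--equivariant evaluation map $M'\times W\to\pi^*E$ is an isomorphism. So $E\cong E_W$.
By Maschke's theorem, every $W^{\otimes j}$ is a direct sum of copies of the finitely many
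irreducible representations $W_1,\ldots,W_p$ of $\Delta$. Hence \eqref{eq-powers} holds with
$F_i=E_{W_i}$.
\end{proof}

\begin{corollary}\label{cor-main}
The bundle $E$ is finite precisely when it carries a flat holomorphic connection with finite
monodromy.
\end{corollary}

\begin{proof}
One direction is in Proposition \ref{prop-flat}. Conversely, given such a connection, the
kernel of its monodromy defines a connected finite \'etale covering of $M$. The pullback of $E$
to it has a global parallel frame, which is holomorphic. So $E$ is \'etale trivial, and
Theorem \ref{thm-main} shows that it is finite.
\end{proof}

\end{document}
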